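\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psu}{\mathfrak{psu}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
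\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title{An all-loop integrable dynamic spin chain\\ with $\psu(2,2|4)$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beyond one loop, the spin chain of planar $\mathcal N=4$ super Yang--Mills theory is dynamic: its symmetry generators depend on the coupling, contain the Hamiltonian, and change the number of sites. Such chains have so far been constructed in subsectors and at low orders. In this paper, we prove that the complete one-loop $\psu(2,2|4)$ chain has an integrable dynamic deformation to all orders in the coupling $g$. The generators form a unitary representation and have at most $k+2$ legs at order $g^k$, as planar Feynman diagrams require. The whole tower of commuting charges survives, the Yangian acts up to boundary terms, and the magnon energy is $\sqrt{1+16g^2\sin^2(p/2)}$. The proof describes the deformation as an operator-valued twist of the Yangian. Its obstructions lie in extension groups between chains of different lengths, which we compute up to degree three. They are removed by a reflection symmetry, by a boost deformation, and by the supersymmetry of the vacuum. All results concern formal power series, before wrapping sets in.
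\end{abstract}

\section{Introduction}

The one-loop dilatation operator of planar $\mathcal N=4$ super Yang--Mills theory is the Hamiltonian of an integrable nearest-neighbour spin chain with $\psu(2,2|4)$ symmetry \cite{MZ,B1,BS}, and this symmetry extends to a Yangian \cite{DNW}. At higher loops the spectrum of long operators is believed to follow from the asymptotic Bethe equations of \cite{BS2}. Their derivation from the magnon $S$-matrix \cite{B3} presupposes an integrable chain of an unusual kind. Its Hamiltonian is part of the symmetry algebra, all conformal generators and supercharges are corrected along with it, and the corrections create and destroy sites. Such a chain is called \emph{dynamic} \cite{B2}.

Whether a chain with these properties exists has, to our knowledge, remained open. Beisert constructed it through three loops in the $\mathfrak{su}(2|3)$ sector \cite{B2}. Zwiebel constructed it through two loops in the $\psu(1,1|2)$ sector \cite{Z1}, and proposed an iteration that gives the third loop there \cite{Z2}. Yangian symmetry has been established at two loops in the $\mathfrak{su}(2|1)$ sector \cite{Z3} and for the classical field theory \cite{BGR}. We refer to \cite{Rej} for a review.

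All-order results are available when the length is conserved and the symmetry generators are undeformed. In that case Bargheer, Beisert and Loebbert \cite{BBL} generate integrable long-range chains by conjugating the charges with boost and bilocal operators. Lax operators for such chains were studied in \cite{Gombor,dLR}. Schouten and de Leeuw \cite{SdL} recently showed, at first order, that these deformations are twists of the underlying quantum group, governed by generalised Sutherland equations. These constructions do not cover dynamic chains.

In this paper, we construct the dynamic chain to all orders and for the full algebra $\psu(2,2|4)$. From \cite{SdL} we take the view that a long-range deformation is a twist, and the role of the Sutherland equations. We allow the twist to take values in operators that act at the ends of the chain and change its length. The resulting deformation problem is controlled by cohomology groups of the Yangian which are small enough to be computed. The interpretation of local charges as cohomology classes goes back to Feigin and Frenkel \cite{FF}.

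\subsection*{General overview}

Let $V$ be the field multiplet, let $V^m=V^{\otimes m}$, and let $\Id$ be the identity of $\bigoplus_{N\ge0}V^N$. A \emph{density} is a finite sum of linear maps $V^m\to V^n$. Such a map is said to have $m+n$ \emph{legs}. A density $f$ with $m,n\geq1$ defines the \emph{local operator} $\Id\otimes f\otimes\Id$, which is the sum of $f$ over all positions. We write $A\doteq B$ if, at each order in $g$,
\[
A-B=a\otimes\Id+\Id\otimes b
\]
for densities $a,b$, in which $m=0$ or $n=0$ is allowed. These boundary terms include the gauge transformations of \cite{B2,B3}. For local operators, $A\doteq B$ says that the densities differ only by spectator legs. At each order, $A$ and $B$ then agree on all sufficiently long cyclic (single-trace) states.

Let $D$ be the dilatation generator and $D_0$ the classical dimension. Let $\Q_2,\Q_3,\dots$ be the local charges of the one-loop chain, where the Hamiltonian $\Q_2$ has density $1-\mathcal P$ in the $\mathfrak{su}(2)$ sector.

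\begin{theorem}\label{thm:main}
There are formal series of local operators $\J(x)=\sum_{k\ge0}g^k\J_k(x)$, linear in $x\in\mathfrak{psl}(4|4)$, and $\Q_r(g)=\sum_{k\geq0}g^k\Q_{r,k}$, for $r\geq2$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item They satisfy
\[
[\J(x),\J(y)\}\doteq\J([x,y\}),\qquad[\J(x),\Q_r(g)]\doteq0,\qquad[\Q_r(g),\Q_s(g)]\doteq0 .
\]
\item $\J_0$ is the representation of the free theory, $\Q_r(0)\doteq\Q_r$, and $\J(D)=D_0+2g^2\,\Q_2(g)$.
\item $\J_k(x)$ has at most $k+2$ legs and $\Q_{r,k}$ has at most $k+2r$ legs, the number of legs being congruent to $k$ modulo $2$. The operator $\J(x)$ has the classical dimension of $x$, and $\Q_r(g)$ preserves $D_0$. The Lorentz and $\mathfrak{su}(4)$ generators are undeformed.
\item For the positive definite scalar product of the free theory, $\J(x)^\dagger=\J(x^\dagger)$ and $\Q_r(g)^\dagger=(-1)^r\Q_r(g)$. The operators $\J(x)$ preserve parity, and $\Q_r(g)$ has parity $(-1)^r$.
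\item The anomalous dimension of a single magnon of momentum $p$ is $\sqrt{1+16g^2\sin^2(p/2)}-1$.
\end{enumerate}
\end{theorem}

The $\mathfrak{su}(2|3)$ and $\psu(1,1|2)$ sectors are cut out by linear conditions on $D_0$ and on the Lorentz and $\mathfrak{su}(4)$ weights. By (iii), the theorem therefore also gives all-order chains in these sectors. It is an existence theorem: we do not prove that the Feynman diagrams of the gauge theory sum to one of these chains, and we do not compute the dressing phase.

To prove it, we construct a linear map $\phi$ from the Yangian, enlarged by one central generator for each higher charge, to operators on the open chain. This map satisfies
\begin{equation}\label{eq:intro}
\phi(y)\,\phi(z)=\sum\pm\,\alpha(y_{(1)},z_{(1)})\otimes\phi(y_{(2)}z_{(2)})\otimes\beta(y_{(3)},z_{(3)}),
\end{equation}
where $\alpha$ and $\beta$ act near the two ends. We show that the relevant cohomology is generated by one class of degree one for each charge, and by two gauge transformations of degree two, which insert and remove a site. At even orders, the obstructions to \eqref{eq:intro} are products of charges, and they have the wrong sign under a reflection. At odd orders, they contain one gauge transformation. Its product with a charge can be cancelled by a boost deformation at the previous order. A gauge transformation alone is excluded because the vacuum is supersymmetric.

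\subsection*{Outline}
\begin{itemize}[leftmargin=*]
\item \textbf{In Section~\ref{sec:review}}, we recall the one-loop chain and its Yangian, introduce cochains, and state the cohomology theorem.
\item \textbf{In Section~\ref{sec:def}}, we formulate the deformation equation, solve it to all orders, and deduce Theorem~\ref{thm:main}.
\item \textbf{In Section~\ref{sec:disc}}, we discuss the questions that remain.
\item \textbf{In Appendix~\ref{app}}, we prove the cohomology theorem and the auxiliary statements of the main text.
\end{itemize}

\noindent\textbf{Conventions.} All structures are defined over $\R$, and we work over $\R$. Tensor products and exterior powers follow the sign rule for superspaces. We write $Z^m=Z^{\otimes m}$, and $\mathsf N$ for the length operator.

\section{The one-loop chain and its Yangian cohomology}\label{sec:review}

\subsection{The field multiplet}

Let $U=U_+\oplus U_-$, where $U_+$ has basis $e_1,\dots,e_4$ and $U_-$ has basis $e_5,\dots,e_8$. The vectors $e_3,\dots,e_6$ are even and the others are odd. We put $\g=\fsl(U)=\fsl(4|4)$, write $C\in\g$ for the identity matrix, and set
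\[
D=\tfrac12(E_{77}+E_{88}-E_{11}-E_{22}),\qquad J=\tfrac12(E_{33}+E_{44}-E_{55}-E_{66}).
\]
The subalgebra $\fk=\fsl_2\oplus\fsl_4\oplus\fsl_2\oplus\R C$ consists of the Lorentz generators, the $R$-symmetry generators and the centre. We also use the decomposition
\[
\g=\fn_-\oplus\fl\oplus\R J\oplus\fn_+,\qquad\fl=\fsl(U_+)\oplus\fsl(U_-),\qquad\fn_\pm=\Hom(U_\mp,U_\pm).
\]

The field multiplet is the oscillator module in which $U_+$ is filled \cite{B1},
\begin{equation}\label{eq:V}
V=\bigoplus_{s\ge0}\Lambda^s(U_+^*)\otimes\Lambda^s(U_-).
\end{equation}
The summand $s=0$ is spanned by the vacuum $Z$, which is annihilated by $\fl\oplus\fn_+$ and has $J=1$. The element $C$ acts as zero, and $D-J$ acts as the \emph{magnon number} $s$. The action of $D$ defines the grading $D_0$, with $D_0\geq1$ on $V$. There is a positive definite scalar product on $V$ for which $E_{ij}^\dagger=\epsilon_i\epsilon_jE_{ji}$, where $\epsilon_1=\epsilon_2=-1$ and the other $\epsilon_i$ equal $1$.

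The odd part of $\fsl(U_+)=\fsl(2|2)$ consists of two bidoublets of $\fsl_2\oplus\fsl_2$, with $J$-weights $\pm\frac12$. We fix a non-zero invariant $\xi_\pm$ in the tensor square of each, with $\xi_-$ the adjoint of $\xi_+$. These tensors are symmetric, so their images in $U(\g)$ under multiplication vanish.

\subsection{The Yangian and its discrete symmetries}

Let $T(u)=(t_{ij}(u))$ be the generating matrix of $Y(\mathfrak{gl}(4|4))$, in the conventions of \cite{Gow}. For the filtration $\deg t_{ij}^{(r)}=r-1$, the associated graded algebra is $U(\mathfrak{gl}(4|4)[u])$ \cite{Gow}. Let $Y$ be the subalgebra fixed by all automorphisms $T(u)\mapsto f(u)T(u)$ with $f\in1+u^{-1}\R[[u^{-1}]]$. The level-one generators $\hat x$ depend linearly on $x$ and are defined by
\[
(-1)^{\bar\imath}\,(\log T(u))_{ij}=E_{ij}u^{-1}+\hat E_{ij}u^{-2}+\cdots .
\]
As shown in Appendix~\ref{app:Y}, we have the following.

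\begin{lemma}\label{lem:Y}
$Y$ is a Hopf subalgebra with $\gr Y=U(\g[u])$, generated by $x$ and $\hat x$ for $x\in\g$. It has three commuting symmetries:
\begin{itemize}
\item an automorphism $\pi$ that reverses the coproduct, with $\pi(x)=x$ and $\pi(\hat x)=-\hat x$;
\item an involution $\sigma$ that reverses both product and coproduct, without signs, with $\sigma(x)=x^\dagger$ and $\sigma(\hat x)=\widehat{x^\dagger}$;
\item a Hopf automorphism $\kappa$, given on $\g$ by $E_{ij}\mapsto-(-1)^{\bar\imath(\bar\jmath+1)}E_{9-j,9-i}$, with $\kappa(\hat x)=\widehat{\kappa x}$.
\end{itemize}
\end{lemma}

On $V$ the matrix of generators obeys a quadratic identity \cite{DNW}. The evaluation modules therefore restrict to $Y$-modules $V(v)$ on which $\hat x=vx$. We put $V=V(0)$. The automorphism $\kappa$ fixes $D$ and $J$, sends $C$ to $-C$, and exchanges the two summands of $\fl$. It preserves the highest weight of $V$, so it is implemented on $V$ by an isometry fixing $Z$. Its square is the fermion parity.

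\subsection{Cochains}

Let $\fa$ be an abelian Lie algebra with a finite basis $a_3,a_4,\dots$, and put $\cH=Y\otimes U(\fa)$. The $a_r$ are primitive and act as zero on $V$. They are fixed by $\sigma$ and $\kappa$, and $\pi(a_r)=(-1)^ra_r$.

\begin{definition}
$C^k(m,n)$ is the space of linear maps $c\colon\cH^{\otimes k}\to\Hom(V^m,V^n)$ that preserve the classical dimension, commute with $\kappa$, and are $U(\fk)$-bimodule maps on $\cH\otimes_{U(\fk)}\cdots\otimes_{U(\fk)}\cH$. For $k=0$ the last condition means $\fk$-invariance. A cochain is \emph{normalised} if it vanishes whenever one argument is $1$.
\end{definition}

We allow formal sums over $(m,n)$, and use two products. The \emph{concatenation} places two $k$-cochains side by side, and the \emph{cup product} composes two cochains:
\[
(ab)(y)=\sum a(y_{(1)})\otimes b(y_{(2)}),\qquad(a\cup b)(y,z)=a(y)\circ b(z).
\]
Here $y$ and $z$ lie in tensor powers of $\cH$, and a composition is zero unless the legs match. If the inputs of $a$ match the outputs of $b$, then
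\begin{equation}\label{eq:inter}
(aa')\cup(bb')=(a\cup b)(a'\cup b').
\end{equation}
In each degree, $L\in C^k(1,1)$ denotes the action of the product $y_1\cdots y_k$ on $V$. Thus $\phi_0=(1-L)^{-1}=\sum_NL^N$ is the undeformed action on chains of all lengths. Let $\mu_i^*$ be the pullback along the multiplication of the arguments $i$ and $i+1$. It respects concatenation. The Hochschild differential
\[
dc=\phi_0\cup c+\sum_{i=1}^k(-1)^i\mu_i^*c+(-1)^{k+1}c\cup\phi_0
\]
commutes with concatenation by $L$ on either side. We denote the cohomology of $C^\bullet(m,n)$ by $E^k(m,n)$. It is the $\kappa$-invariant part of $\Ext^k_{\cH,\fk}(V^m,V^n)$.

The parity operator $\Pi$ acts on $V^m$ as $(-1)^m$ times the graded reversal of the sites. We define two commuting involutions of cochains by
\[
(\Pi c)(y_1,\dots,y_k)=\Pi\,c(\pi y_1,\dots,\pi y_k)\,\Pi,\qquad
(\Sigma c)(y_1,\dots,y_k)=\Pi\,c(\sigma y_k,\dots,\sigma y_1)^\dagger\,\Pi .
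\]
Both fix $L$ and reverse concatenation. The map $\Pi$ respects $\cup$ and $d$. The map $\Sigma$ exchanges $m$ with $n$, reverses $\cup$, and satisfies $\Sigma d=(-1)^{k+1}d\Sigma$ on $k$-cochains. We call a cochain \emph{symmetric} if both fix it.

Finally, for $c\in C^2(m,m+1)$ we define
\[
\nu(c)=\langle Z^{m+1}|\,c(\xi_+)\,|Z^m\rangle ,
\]
and we set $\nu=0$ on the other components. Since $\fl$ annihilates the vacuum and its dual, $\nu$ vanishes on coboundaries, and $\nu(Lc)=\nu(c)=\nu(cL)$.

\subsection{Generalised Sutherland equations}

Let $\check R(v)\colon V(v)\otimes V\to V\otimes V(v)$ be the one-loop $R$-matrix \cite{BS}, normalised to fix $Z^2$. It is self-adjoint, commutes with $\Pi$ and $\kappa$, and satisfies $\check R(0)=1$ and $\check R(v)\check R(-v)=1$. Define $h_s(v)$ on $s+1$ sites by
\[
h_1=\check R^{-1}\partial_v\check R,\qquad h_{s+1}=\check R_{12}^{-1}\,(1\otimes h_s)\,\check R_{12}.
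\]
These are the terms in the logarithmic derivative of $\cdots\check R_{23}\check R_{12}$. Up to normalisation, the coefficient of $v^{r-2}$ in $h_{r-1}$ is therefore a density $q_r\in C^0(r,r)$ for the charge $\Q_r$. As usual, the listed properties of $\check R$ give
\begin{equation}\label{eq:parity}
\Pi\,\Q_r\,\Pi\doteq\Q_r^\dagger\doteq(-1)^r\Q_r .
\end{equation}
The generalised Sutherland equations of \cite{SdL} take the following form, which we derive in Appendix~\ref{app:Y}.

\begin{lemma}\label{lem:suth}
We have $dq_r=eL-Le$ for some $e\in C^1(r-1,r-1)$.
\end{lemma}

\subsection{The cohomology theorem}

The following result is the main technical input. It is proved in Appendices~\ref{app:W} and~\ref{app:E}.

\begin{theorem}\label{thm:coh}
Let $m,n\geq0$ and $k\le3$, and put $\Theta_m=E^1(m,m)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|m-n|\geq2$, then $E^k(m,n)=0$.
\item The cup product gives $E^k(m,m)=\Lambda^k\Theta_m$. The space $\Theta_m$ has dimension $m+\dim\fa$, and $\Sigma$ acts on it as the identity.
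\item $E^0(m,m+1)=E^1(m,m+1)=0$, the map $\nu\colon E^2(m,m+1)\to\R$ is an isomorphism, and $E^3(m,m+1)=\Theta_{m+1}\cup E^2(m,m+1)$.
\end{enumerate}
\end{theorem}

The groups $E^k(m+1,m)$ follow by applying $\Sigma$. The space $\Theta_m$ consists of $\fa^*$ and the first-order variations of the symmetric functions of $m$ inhomogeneities. The class in $E^2(0,1)$ is the gauge transformation by which the anticommutator of two supercharges inserts a field.

\section{Dynamic long-range deformations}\label{sec:def}

\subsection{The deformation equation}

Let $B^k_j$ be the sum of the spaces $C^k(m,n)$ with $m+n\le j$ and $m+n\equiv j \pmod 2$.

\begin{definition}
A \emph{monodromy} of degree $k$ is a series
\[
\phi=(1-F)^{-1},\qquad F=L+\sum_{j\geq1}g^jF_j,\qquad F_j\in B^k_{j+2},
\]
where $F$ has only components with $m,n\geq1$. A \emph{boundary twist} is a series $\alpha=1+\sum_{j\ge1}g^j\alpha_j$ with $\alpha_j\in B_j^k$.
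\end{definition}

A monodromy is thus a product of Lax operators $L$, interrupted by vertices $F_j$ in all possible ways. The \emph{deformation equation} for a monodromy of degree one and two boundary twists of degree two is
\begin{equation}\label{eq:def}
\phi\cup\phi=\alpha\,(\mu^*\phi)\,\beta,\qquad\mu^*=\mu_1^*.
\end{equation}
This is \eqref{eq:intro}. If $\alpha=\beta^{-1}$ had no legs, it would say that $\phi$ represents the twisted multiplication used in \cite{SdL}. We call a solution \emph{normalised} if all $F_j,\alpha_j,\beta_j$ are normalised, and \emph{symmetric} if $\phi$ is.

In the next theorem all generators $a_3,a_4,\dots$ are present. The terms of order $g^j$ factor through the quotient of $\cH$ in which $a_r=0$ for $2r-2>j$.

\begin{theorem}\label{thm:Y}
Equation \eqref{eq:def} has a normalised symmetric solution to all orders in $g$, such that $\nu(\alpha_1)\ne0$, the operator $\phi(a_r)$ is divisible by $g^{2r-2}$, and
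\[
g^{2-2r}\phi(a_r)\doteq\Q_r+c_r\mathsf N+O(g),\qquad c_r\in\R .
\]
\end{theorem}

\subsection{Obstructions}

Densities of order $g^j$ modulo boundary terms form the complex
\[
\cL_j=\Big(B_j\oplus\bigoplus_{m+n=j+2,\ m,n\geq1}C(m,n)\Big)\Big/\Big((1-L)B_j+B_j(1-L)\Big).
\]
Using $b\equiv bL$, every element can be padded to exactly $j+2$ legs. This gives
\[
\cL_j=\bigoplus_{m+n=j+2,\ m,n\geq1}\cL(m,n),\qquad\cL(m,n)=C(m,n)\big/\{eL-Le: e\in C(m-1,n-1)\}.
\]
The next three statements are proved in Appendix~\ref{app:O}.

\begin{lemma}\label{lem:ker}
Let $e\in C^k(m,n)$ be non-zero with $eL=Le$. Then $m=n$ and $e=cL^m$, where $c$ is a scalar cochain pulled back from $U(\fa)^{\otimes k}$.
\end{lemma}

These cochains form a subcomplex with cohomology $\Lambda^\bullet\fa^*$, which injects into $E^\bullet(m,m)$ by the K\"unneth formula. We obtain exact sequences
\begin{equation}\label{eq:les}
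E^k(m,n)\longrightarrow H^k\cL(m,n)\overset{\partial}{\longrightarrow}\bar E^{k+1}(m-1,n-1).
\end{equation}
Here $\bar E=E$ for $m\neq n$ and $\bar E=E/\Lambda^\bullet\fa^*$ for $m=n$. The connecting map is $\partial[c]=[e]$ when $dc=eL-Le$.

\begin{proposition}\label{prop:obs}
Given a normalised solution modulo $g^j$, define $K$ by
\begin{equation}\label{eq:K}
\phi\cup\phi-\alpha(\mu^*\phi)\beta\equiv g^j\,\phi_0K\phi_0\pmod{g^{j+1}}.
\end{equation}
The image of $K$ in $\cL_j^2$ is a cocycle and does not depend on $\alpha$ and $\beta$. Adding $f$ to $F_j$ adds $df$ to it. If its class $o_j\in H^2\cL_j$ vanishes, then $F_j,\alpha_j,\beta_j$ can be changed to give a normalised solution modulo $g^{j+1}$. If $\phi$ is symmetric, then so is $o_j$, and the new solution can be chosen symmetric.
\end{proposition}

A cocycle $\theta\in C^1(m,m)$ can be added to $F$ without cost at its own order. It varies the inhomogeneities uniformly along the chain, and plays the role of a boost deformation. In a dynamic chain it has an effect one order later.

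\begin{lemma}\label{lem:boost}
Let $j=2m-1\geq3$, and consider a normalised solution modulo $g^j$ with $\beta_1=-\alpha_1$. Let $\omega$ be the component of $\alpha_1$ in $C^2(0,1)$, and let $\theta\in C^1(m,m)$ be a cocycle. Adding $g^{j-1}\theta$ to $F$ gives another solution modulo $g^j$. It changes $o_j$ by a class $b(\theta)$ that is linear in $\theta$, and whose component in $H^2\cL(m,m+1)$ is mapped by $\partial$ to $-[\theta]\cup[\omega L^{m-1}]$.
\end{lemma}

\subsection{Solution to all orders}

We now prove Theorem~\ref{thm:Y} by induction, starting with $\fa=0$. Step $j$ changes only the terms of orders $j-1$ and $j$, so the process converges $g$-adically.

\subsubsection{First order}

By Theorem~\ref{thm:coh}(c), there is a normalised cocycle $\omega\in C^2(0,1)$ with $\nu(\omega)=1$. Since $\nu(\Pi\omega)=-1$, we may replace it by $\frac12(\omega-\Pi\omega)$ and assume $\Pi\omega=-\omega$. The cocycle $\omega L-L\omega$ is then fixed by $\Pi$ and killed by $\nu$. Hence it equals $dF^+$ for a normalised $F^+\in C^1(1,2)$ fixed by $\Pi$. Put
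\[
F_1=F^++\Sigma F^+,\qquad\alpha_1=-\beta_1=\omega-\Sigma\omega .
\]
Then $dF_1=\alpha_1L-L\alpha_1$, that is, $\phi_0(dF_1)\phi_0=\alpha_1\phi_0+\phi_0\beta_1$. This is \eqref{eq:def} at order $g$.

\subsubsection{Even orders}

Suppose we have a normalised symmetric solution modulo $g^j$, with $j=2m-2\geq2$. By Theorem~\ref{thm:coh}(a) and \eqref{eq:les}, $H^2\cL_j=H^2\cL(m,m)$, and there is an exact sequence
\[
\Lambda^2\Theta_m\longrightarrow H^2\cL(m,m)\overset{\partial}{\longrightarrow}\Lambda^3\Theta_{m-1}/\Lambda^3\fa^* .
\]
Both maps commute with $\Sigma$. For $\partial$ this holds because $\Sigma$ anticommutes both with $d$ on $2$-cochains and with $e\mapsto eL-Le$. Now $\Sigma$ fixes each space $\Theta$ and reverses cup products. It therefore acts as $-1$ on $\Lambda^2$ and on $\Lambda^3$. So the middle group has no non-zero $\Sigma$-invariant element. Hence $o_j=0$, and the solution extends.

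If $m\geq3$, we now switch on the charge $\Q_m$. Adjoin $a_m$ to $\fa$ and pull back all cochains. Let $a_m^*\in C^1(0,0)$ be the scalar cocycle dual to $a_m$. By Lemma~\ref{lem:suth}, the normalised cochain $a_m^*\,(q_m\cup L^m)$ is a cocycle of $\cL_j$, and its value on $a_m$ is $q_m$. We add its average over $\Pi$ and $\Sigma$ to $F_j$, and adjust $\alpha_j,\beta_j$. By \eqref{eq:parity}, we then have $\phi(a_m)\doteq g^j\Q_m$ at this order.

\subsubsection{Odd orders}

Suppose we have a normalised symmetric solution modulo $g^j$, with $j=2m-1\geq3$. By Theorem~\ref{thm:coh}(a),
\[
H^2\cL_j=H^2\cL(m,m+1)\oplus H^2\cL(m+1,m),
\]
and $\Sigma$ exchanges the two summands. By Theorem~\ref{thm:coh}(c), the first component of $\partial o_j$ equals $[\theta]\cup[\omega L^{m-1}]$ for some cocycle $\theta\in C^1(m,m)$. By Theorem~\ref{thm:coh}(b), we can take $\Sigma\theta=\theta$. Lemma~\ref{lem:boost} shows that the first component of $o_j+b(\theta)$ lies in $\ker\partial$. By $\Sigma$-invariance, so does the second. The map $b$ commutes with $\Pi$, and $\ker\partial$ is stable under $\Pi$, so we may also average $\theta$ over $\Pi$.

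We add $g^{j-1}\theta$ to $F$. The solution remains symmetric, and now $\partial o_j=0$. The cocycle condition shows that $\theta(a_m)$ commutes with $Y$, so it is a scalar by Theorem~\ref{thm:coh}(b). The leading term of $\phi(a_m)$ thus changes only by a multiple of $\mathsf N$ and boundary terms.

By \eqref{eq:les}, the first component of $o_j$ now comes from $E^2(m,m+1)$. It therefore vanishes if $\nu(K)=0$. To prove this, evaluate \eqref{eq:K} on $\xi_+$ between $\langle Z^{N+1}|$ and $|Z^N\rangle$, for large $N$. For odd $x\in\fl$, the vector $\phi(x)Z^N$ has magnon number zero, so it is a singlet of $\fk\cap\fl$. It also transforms like $x$, which lies in a sum of bidoublets. Hence
\begin{equation}\label{eq:bps}
\phi(x)Z^N=0\qquad\text{for odd }x\in\fl .
\end{equation}
The first term on the left of \eqref{eq:K} therefore gives zero. The second is the matrix element of $\alpha(\xi_+)\otimes\Id+\Id\otimes\beta(\xi_+)$, which is independent of $N$. The right side is $g^j(N\nu(K)+\text{const})$. So $\nu(K)=0$. By $\Sigma$-invariance $o_j=0$, and the solution extends. This proves Theorem~\ref{thm:Y}.\qed

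\subsection{The dilatation operator and the dispersion relation}

We now deduce Theorem~\ref{thm:main}. For $x,y\in\g\oplus\fa$, which are primitive, normalisation gives $\phi(x)=\Id\otimes F(x)\otimes\Id$, and \eqref{eq:def} reads
\begin{equation}\label{eq:prim}
\phi(x)\phi(y)=\phi(xy)+\alpha(x,y)\otimes\Id+\Id\otimes\beta(x,y).
\end{equation}
Put $\J(x)=\phi(x)$ and, for $r\geq3$, $\Q_r(g)=g^{2-2r}\phi(a_r)$. The $F_j$ vanish on $\fk$, so $\J(C)=0$ and the rest of $\fk$ is undeformed. For these operators, (i) follows from \eqref{eq:prim}, (iii) from the definitions, and (iv) from the symmetry of $\phi$.

\medskip\noindent\textbf{The anomalous dimension.} Write $\delta D=\phi(D)-D_0$, with density $\sum_{j\geq1}g^j\delta_j$, where $\delta_j=F_j(D)$. Since $\phi$ preserves the classical dimension, $[D_0,\phi(y)]=\phi([D,y])$. Evaluating \eqref{eq:def} on $D\otimes y-y\otimes D$ therefore gives
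\begin{equation}\label{eq:dD}
[\delta D,\phi(y)]=(\alpha'\phi+\phi\beta')(y),\qquad\alpha'(y)=\alpha(D,y)-\alpha(y,D),
\end{equation}
with $\beta'$ defined in the same way. In particular, $\delta D$ commutes with all $\J(x)$ and $\Q_r(g)$ up to boundary terms.

At order $g$, \eqref{eq:dD} says that $\delta_1$ is a $0$-cocycle of $\cL_1$. Theorem~\ref{thm:coh} and \eqref{eq:les} give $H^0\cL_1=0$. Moreover, $C^0(0,1)=C^0(1,0)=0$ because $D_0\geq1$ on $V$. Hence $\delta_1=0$. The same equation then gives $\beta_1'=-\alpha_1'$ and $\alpha_1'L=L\alpha_1'$, so both vanish by Lemma~\ref{lem:ker}. At order $g^2$, \eqref{eq:dD} now says that $\delta_2$ is a $0$-cocycle of $\cL_2$. By \eqref{eq:les}, $\dim H^0\cL_2\le2$. By Lemma~\ref{lem:suth}, this space is spanned by the identity and $q_2$. Thus
\begin{equation}\label{eq:oneloop}
\delta D\doteq g^2(c\,\Q_2+c'\,\mathsf N)+O(g^3).
\end{equation}

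\medskip\noindent\textbf{One magnon.} To fix the constants we follow Beisert's argument \cite{B3}. Write the one-magnon state $Z^i\otimes X\otimes Z^l$, with $i$ and $l$ large, as $s^it^lX$. Then $s$ and $t$ insert a vacuum site on the left and on the right, and $s/t=e^{\pm ip}$. By \eqref{eq:bps}, an odd $x\in\fsl(U_+)$ acts by a $16\times16$ matrix over $\R[s^{\pm1},t^{\pm1}][[g]]$.

For odd $x,y$ of total $J$-weight $n$, the boundary terms in their anticommutator act as $As^n+A't^n$, with $A,A'\in\R[[g]]$. We compare this with the same relation on the vacuum, where the anticommutator vanishes. For $n=\pm1$ we have $[x,y\}=0$, and so $A'=-A$. For $n=0$, the number $A+A'$ cancels the vacuum value of $\phi([x,y\})$. The centre of $\fsl(U_+)$ is spanned by $D-J-\frac12C$, so the vacuum value of $\delta D$ does not grow with the length. In particular, $c'=0$.

The magnon thus carries the centrally extended $\mathfrak{su}(2|2)$ of \cite{B3}, with central charges
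\[
\mathfrak C=\tfrac12(1+\delta D),\qquad\mathfrak P=a(g)(s-t),\qquad\mathfrak K=\mathfrak P^\dagger=a(g)(s^{-1}-t^{-1}).
\]
Here $\delta D$ is measured relative to the vacuum. The series $a(g)$ is odd, because the length changes by one. Its linear term is non-zero, because $\nu(\alpha_1)\neq0$.

The $16$ states form four $(2|2)$-dimensional multiplets, which are separated by their weights under $\fk\cap\fsl(U_-)$. On each of them, $\fsl_2\oplus\fsl_2$ covariance fixes the supercharges up to four coefficients $\mathsf{a,b,c,d}$. The algebra requires $\mathsf{ad-bc}=1$, $\mathfrak C=\frac12(\mathsf{ad+bc})$, $\mathfrak P=\mathsf{ab}$ and $\mathfrak K=\mathsf{cd}$ \cite{B3}. Hence $\mathfrak C^2-\mathfrak{PK}=\frac14$, that is,
\[
\delta D=\sqrt{1+16a(g)^2\sin^2(p/2)}-1 .
\]
We take $a(g)$ as the new coupling and rescale the $\Q_r(g)$ by constants to restore their leading terms. This preserves the bounds on the legs. It proves (v) and gives $c=2$ in \eqref{eq:oneloop}. The operator $\Q_2(g)=\delta D/2g^2$ then has all the stated properties.

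It remains to show that $c_r=0$ in Theorem~\ref{thm:Y}. The operator $\Q_{r,1}$ changes the length but preserves $D_0$ and the $\fk$-weights. It therefore vanishes on states with at most one magnon. On a single magnon, $\Q_r$ is a function of $p$ alone. For odd $x\in\fsl(U_+)$, the order $g$ term of $[\Q_r(g),\J(x)]\doteq0$ thus reduces to $c_r[\mathsf N,\J_1(x)]=0$ on these states. Since $\mathfrak P\ne0$ at order $g$, some $\J_1(x)$ acts non-trivially, and so $c_r=0$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Discussion and outlook}\label{sec:disc}

We have shown that superconformal symmetry, unitarity, the planar bound on the number of legs and integrability can be realised together, to all orders, on the full field content of $\mathcal N=4$ super Yang--Mills theory. The proof also indicates why such a chain is more rigid than those of \cite{BBL}. There the boost parameters are free. Here they are used up in cancelling the obstructions at odd orders, and the dispersion relation is fixed. Several questions remain.

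\begin{itemize}[leftmargin=*]
\item \textbf{The dressing phase.} At order $g^{2\ell}$, any normalised symmetric cocycle of $\cL_{2\ell}$ may be added to $F$, and the induction continues. For $\fa=0$, such cocycles are labelled, modulo boosts and coboundaries, by their images in $\Lambda^2\Theta_\ell$. This space has the size of the family of bilocal operators $[\Q_r|\Q_s]$ with $r<s\le\ell+1$, which is the known range of the dressing coefficients at this order \cite{Rej}. We expect these parameters to be the dressing coefficients, but we have not proved it.
\item \textbf{The gauge theory.} If the renormalised generators of the gauge theory extend to a solution of \eqref{eq:def}, its dilatation operator is governed by the same cohomology. Theorem~\ref{thm:coh} may be useful in showing that the classical Yangian symmetry of \cite{BGR} has no anomaly.
\item \textbf{Wrapping.} The relations hold at each order on sufficiently long chains. Short chains, and the convergence of the series, require new arguments.
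\end{itemize}

\appendix
\section{Proofs}\label{app}

\subsection{Proofs for the Yangian and the Sutherland equations}\label{app:Y}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:Y}}]
Let $\mu_f$ be the automorphism $T\mapsto fT$. We have $\Delta\mu_f=(\mu_f\otimes1)\Delta=(1\otimes\mu_f)\Delta$ and $S\mu_f=\mu_{1/f}S$, so $Y$ is a Hopf subalgebra. It contains the coefficients of $t_{ij}(u)t_{88}(u)^{-1}$, so $\gr Y\supseteq U(\g[u])$. It is killed by the derivations $T\mapsto u^{-r-1}T$. These induce $xu^s\mapsto\delta_{rs}\operatorname{str}(x)$ on the associated graded algebra, and the common kernel of the latter is $U(\g[u])$. Hence $\gr Y=U(\g[u])$. The elements $x,\hat x$ with $x\in\g$ lie in $Y$, and they generate it because $[\g,\g\}=\g$.

The defining relations and the coproduct in \cite{Gow} show that
\[
\pi\colon T(u)\mapsto T(-u)^{-1},\qquad\tau\colon t_{ij}(u)\mapsto(-1)^{\bar\jmath(\bar\imath+1)}t_{9-j,9-i}(-u)
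\]
are automorphisms that reverse the coproduct. They also show that $\sigma\colon t_{ij}(u)\mapsto(-1)^{\bar\imath+\bar\jmath}\epsilon_i\epsilon_jt_{ji}(u)$ reverses product and coproduct without signs. All three preserve $Y$, and we put $\kappa=\pi\tau$.

Their action on $\hat x$ is read off from $(-1)^{\bar\imath}\hat E_{ij}=t_{ij}^{(2)}-\frac12\sum_kt_{ik}^{(1)}t_{kj}^{(1)}$. For $\tau$ the quadratic term has to be reordered. Since $U$ has superdimension zero, this only produces a multiple of $\operatorname{str}(x)\,C$, which vanishes for $x\in\g$. Finally, the three maps commute on the generators. For $\sigma$ and $\kappa$ this uses $\epsilon_i\epsilon_{9-i}=(-1)^{\bar\imath}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:suth}}]
Let $L_v$ be the action on $V(v)$. Put $\vartheta_1=\partial_vL_v$ and $\vartheta_{s+1}=\check R_{12}^{-1}(L\vartheta_s)\check R_{12}$. Differentiating $\check R\circ(L_vL)=(LL_v)\circ\check R$ gives the case $s=1$ of
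\[
[h_s,L_vL^s]=\vartheta_{s+1}-\vartheta_sL .
\]
The case $s+1$ follows from the case $s$ by concatenating with $L$ on the left and conjugating with $\check R_{12}$. Since $\check R=1+O(v)$, induction on $s$ gives cochains $e_s(v)$ on $s$ sites such that, modulo $v^s$,
\[
h_{s+1}\equiv1\otimes h_s,\qquad\vartheta_{s+1}\equiv L_ve_s,\qquad e_{s+1}\equiv Le_s .
\]
Insert this in the identity for $s+1$. The factor $L_v$ on the left can be cancelled, because it is convolution invertible. We get $dh_s\equiv e_sL-Le_s$ modulo $v^s$. Now take $s=r-1$ and the coefficient of $v^{r-2}$.
\end{proof}

\subsection{Proofs for the Weyl modules}\label{app:W}

Let $S_m=\R[u_1,\dots,u_m]^{\mathfrak S_m}$, with power sums $p_r$. We use four known results about the ordinary Lie algebras $\fsl_N$. Extensions are taken in the category of graded $\fsl_N[u]$-modules that are locally finite under $\fsl_N$.
\begin{enumerate}[label=(K\arabic*)]
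\item Let $\varpi$ be a fundamental weight. The global Weyl module of weight $m\varpi$ is free over its highest weight algebra $S_m$. Its fibre at the origin, the local Weyl module, is isomorphic to $V(\varpi)^{\otimes m}$ as an $\fsl_N$-module \cite{CL}.
\item For $q>0$, the group $\Ext^q$ from a global Weyl module to the dual of a local Weyl module vanishes. Equivalently, it vanishes from a local Weyl module to the graded dual of a global one \cite{BBCKL,CI}; see \cite[Section~1]{FKM}.
\item The $\fsl_2[u]$-module $\Sym(\R^2\otimes\R^s[u])$ has a filtration whose quotients are direct sums of global Weyl modules \cite[Theorem~B]{FKM}.
\item A tensor power of a fundamental evaluation module of $Y(\mathfrak{gl}_N)$, with equal spectral parameters, is generated by its highest weight vector \cite{NT,GT}.
\end{enumerate}
The module $(\R^2[u])^{\otimes s}$ is a direct summand of the module in (K3), and the trivial module is a local Weyl module. So (K2) and (K3) give
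\begin{equation}\label{eq:acyc}
H^q\big(\fsl_2[u],\fsl_2;((\R^2[u])^{\otimes s})^*\big)=0\qquad(q>0,\ s\geq0),
\end{equation}
where $*$ is the graded dual.

We return to $\g=\fsl(4|4)$. Let $X_m$ be the $\g[u]$-module induced from the character of $(\fl\oplus\fn_+)[u]\oplus\R J$ that sends $J$ to $m$ and vanishes on the rest. By the PBW theorem,
\[
X_m=\Sym(\fn_-[u])\otimes\R[p_1,p_2,\dots],
\]
where $p_r$ is the endomorphism that acts as $Ju^r$ on the generator. Let $W_m$ be the largest quotient of $X_m$ that is locally finite under $\fsl_4\subset\fk$, and let $M_m=W_m/(p_1,p_2,\dots)$. All three modules have $D_0\geq m$ and non-negative magnon number.

\begin{lemma}\label{lem:weyl}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $p_r$ make $W_m$ a free $S_m$-module, and $M_m$ has the same dimension as $V^m$ in each magnon number.
\item The map $W_m\to V[u]^{\otimes m}$ that sends the generator to $Z^m$ is injective.
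\item $V^m$ is generated by $Z^m$ as a $Y$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the transfer principle behind super duality \cite{CWZ}. Write $U_\pm=\R^2\oplus O_\pm$, where $O_\pm$ are the odd parts, and now let $O_\pm$ be arbitrary finite-dimensional superspaces. In each degree, the spaces $X_m$, $V[u]^{\otimes m}$ and $V^m$ are polynomial functors of $(O_+^*,O_-)$.

The actions of $\fsl_4$, $\fn_-[u]$ and $p_r$ on the first two spaces are natural transformations. So are the maps $\fn_-\otimes V^m\to V^m$ given by the coefficients of the lower left block of $T(u)$. Indeed, these operators only move tensor factors $O_+^*$ and $O_-$ around, and never take a trace over $O_\pm$. For $T(u)$, this is because its auxiliary line is open and meets each site once.

Decompose these functors into Schur functors. Passing to the locally finite quotient only affects the multiplicity spaces, which do not depend on $O_\pm$. Freeness, equality of multiplicities, injectivity and surjectivity can all be tested on these multiplicity spaces. It is therefore enough to test them for purely even $O_\pm$ of all dimensions.

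In the even case, \eqref{eq:V} is a fundamental $\fsl_N$-module, and $W_m$ has the defining relations of the global Weyl module. So (a) is (K1). For distinct values of $u_1,\dots,u_m$, the vector $Z^m$ generates the tensor product of evaluation modules. The image in (b) therefore has the same rank over $S_m$ as the free module $W_m$, and this proves (b). By (K4) and the PBW theorem, products of entries of the lower left block of $T(u)$ generate $V^m$ from $Z^m$.

This last statement now holds for $\mathfrak{gl}(4|4)$ as well. By the PBW theorem, $Y(\mathfrak{gl}(4|4))=Y\cdot\R[t_{88}^{(1)},t_{88}^{(2)},\dots]$, and $Z^m$ is an eigenvector of $t_{88}(u)$. This gives (c).
\end{proof}

\begin{lemma}\label{lem:qweyl}
Let $\W_m\subset V(u_1)\otimes\cdots\otimes V(u_m)$ be the $Y\otimes S_m$-module generated by $Z^m$, where the $u_i$ are variables. Give it the filtration induced from $Y\otimes S_m$. Then $\gr\W_m=W_m$. The module $\W_m$ is free over $S_m$, its fibre at the origin is $V^m$, and $\gr V^m=M_m$.
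\end{lemma}

\begin{proof}
Outside the lower left block, $t_{ij}(u)t_{88}(u)^{-1}$ acts on $Z^m$ by a scalar. This is $\delta_{ij}$ for $i\geq5$, and for $i\le4$ it is
\begin{equation}\label{eq:eig}
\delta_{ij}\prod_{l=1}^m\Big(1+\frac1{u-u_l-v_0}\Big),
\end{equation}
with a fixed shift $v_0$. Taking leading terms gives a surjection $W_m\to\gr\W_m$ that commutes with the $p_r$. Its composite with the natural map $\gr\W_m\to V[u]^{\otimes m}$ is injective by Lemma~\ref{lem:weyl}(b). So it is an isomorphism. By Lemma~\ref{lem:weyl}(a), $\W_m$ is free, and its fibre has associated graded module $M_m$. The fibre maps onto $V^m$ by Lemma~\ref{lem:weyl}(c). This map is bijective by the dimension count in Lemma~\ref{lem:weyl}(a).
\end{proof}

\subsection{Proofs for the cohomology}\label{app:E}

We first compute the homology of the currents that preserve the vacuum. We then reduce the general case to it, and finally pass from $\g[u]$ to the Yangian.

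\begin{lemma}\label{lem:levi}
The $\kappa$-invariant part of $H_k(\fl[u],\fk\cap\fl)$ is $\R$ for $k=0$ and zero for $k=1,3$. For $k=2$ it is the sum of two copies of $\R[u]$, of $J$-weights $\pm1$. These are generated by $\xi_\pm+\kappa\xi_\pm$, and $Ju^r$ acts on them as $\pm u^r$.
\end{lemma}

\begin{proof}
We compute the graded dual, first for one summand $\mathfrak s=\fsl(2|2)$ of $\fl$ and relative to $\fsl_2\oplus\fsl_2'$. The even part of $\mathfrak s$ is $\fsl_2\oplus\fsl_2'\oplus\R$, and the odd part consists of four doublets of the first $\fsl_2$. By \eqref{eq:acyc}, the Hochschild--Serre spectral sequence of the subalgebra $\fsl_2[u]\oplus\fsl_2'$ has only one row. We may therefore use the complex $\mathcal C$ of cochains relative to this subalgebra.

The odd ghosts form a $2\times4$ matrix of power series with commuting coefficients. The complex $\mathcal C$ consists of the $\fsl_2'$-invariants in the tensor product of two algebras. One is the exterior algebra on the ghosts of $u\,\fsl_2'[u]\oplus\R[u]$. The other is the algebra of $\fsl_2[u]$-invariant polynomials in the odd ghosts. The latter vanishes in odd degrees. In degree two, it has as a basis the Taylor coefficients of the six $2\times2$ minors.

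Four minors, denoted $M$, have $J$-weight zero. They are the curvatures of the ghosts of $\fsl_2'\oplus\R$. The other two, $P_\pm$, are closed, and their constant terms are dual to $\xi_\pm$. Let $\mathcal W$ be the Weil algebra of $(\fsl_2'\oplus\R)[u]$ relative to $\fsl_2'$. We obtain a map of complexes
\[
\mathcal W\otimes\R[\text{coefficients of }P_+,P_-]\longrightarrow\mathcal C ,
\]
which is bijective in degrees at most three.

This map is also injective on coboundaries of degree four. Indeed, the differential of a $J$-homogeneous element of degree three involves at most one of $P_+$ and $P_-$. The only relation between the six minors is the Pl\"ucker relation, which contains $P_+P_-$. So the five minors $M,P_+$ are algebraically independent. The map that they define is then smooth at a generic point, so their Taylor coefficients are independent as well. The same holds for $M,P_-$.

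The map is thus an isomorphism on $H^{\le3}$. The cohomology of $\mathcal W$ is the ring of invariant polynomials on $\fsl_2'$, which vanishes in degrees $1,2,3$. So $H^{\leq3}(\mathcal C)$ has as a basis $1$ and the coefficients of $P_\pm$, on which $Ju^r$ acts as stated.

Now apply the K\"unneth formula to the two summands of $\fl$, which $\kappa$ exchanges. It remains to pass to cochains relative to $C$. By the Gysin sequence of this central extension, the only effect in degrees at most three is to add the extension class in degree two. This class is odd under $\kappa$, because $\kappa C=-C$.
\end{proof}

For left modules $M,M'$, let $\Tor_k(M,M')$ be the homology of the bar complex relative to $U(\fk)$, in classical dimension zero. Here $M$ is made into a right module by $\sigma$. Let $M^\vee$ be the graded dual, made into a left module by $\sigma$. Over $\g[u]$, the graded dual of $\Tor_k(M,M')$ is $\Ext^k_{\g[u],\fk}(M,M'^\vee)$.

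\begin{lemma}\label{lem:class}
Let $n\le m$. Consider the map, defined by the two generators, from the part of $H_k(\fl[u],\fk\cap\fl)$ of $J$-weight $n-m$ to $\Tor_k(M_n,W_m)$. It is bijective for $k\le2$ and surjective for $k=3$.
\end{lemma}

\begin{proof}
Let $\fk_1=(\fk\cap\fl)\oplus\R J$. Let $\Gamma$ be the Zuckerman functor, which takes a $(\g[u],\fk_1)$-module to its submodule of $\fsl_4$-finite vectors \cite{KV}. It is right adjoint to the exact forgetful functor, and $\Gamma X_m^\vee=W_m^\vee$. With $N^q=R^q\Gamma X_m^\vee$, we get a spectral sequence
\begin{equation}\label{eq:ss}
\Ext^p_{\g[u],\fk}(M_n,N^q)\ \Longrightarrow\ \Ext^{p+q}_{\g[u],\fk_1}(M_n,X_m^\vee).
\end{equation}
By Shapiro's lemma, the limit is dual to the homology of $(\fl\oplus\fn_-)[u]$ with coefficients in $M_n$, taken at $J=D_0=m$. Such chains have magnon number zero. They therefore involve only $\fl[u]$ and the generator of $M_n$. So the limit is dual to the homology group in the lemma, and the edge map is dual to the stated map. It is now enough to show that
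\begin{equation}\label{eq:van}
\Hom(M_n,N^1)=\Ext^1(M_n,N^1)=\Hom(M_n,N^2)=0 .
\end{equation}
The functors $R^q\Gamma$ commute with restriction to $\fsl_4[u]$. They can thus be computed separately for each value of $D_0$. In particular, $D_0\geq m$ on $N^q$.

\emph{Step 1: $D_0\geq m+1$ on $N^1$.} Let $\fp=\fsl_4\cap(\fl\oplus\fn_+)$, whose semisimple part is $\fsl_2\oplus\fsl_2$. The parts of $X_m$ with $D_0=m$ and $D_0=m+\frac12$ are sums of $\fsl_4[u]$-modules induced from $\fp[u]\oplus\R J$. In the first case, the inducing module $I$ is trivial under $\fp[u]$. In the second, it comes from the supercharges in $\fn_-[u]$, and it is the doublet $\R^2[u]$ of one of the two copies of $\fsl_2$. The corresponding part of $N^1$ is a $J$-weight space of
\begin{equation}\label{eq:H1}
H^1\big(\fp[u],\fsl_2\oplus\fsl_2;\ \mathcal O(SL_4[[u]])\otimes I^*\big).
\end{equation}
Write $\fp=\fsl_2\ltimes\mathfrak q$, where $\mathfrak q$ acts trivially on $I$. The subgroup with Lie algebra $\mathfrak q$ is the stabiliser of two independent vectors in $\R^4$ or in its dual. Hence the relative cohomology of $\mathfrak q[u]$ with coefficients in $\mathcal O(SL_4[[u]])$ is the cohomology of the structure sheaf on the homogeneous space
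\[
\{A(u)\in\mathrm{Mat}_{4\times2}[[u]]:\ \operatorname{rank}A(0)=2\}.
\]
The matrices of smaller rank have codimension three in $\mathrm{Mat}_{4\times2}$. So $H^1$ of this space vanishes, and $H^0$ is the polynomial ring in the coefficients of $A(u)$. By Hochschild--Serre, \eqref{eq:H1} is then $H^1(\fsl_2[u],\fsl_2)$ with coefficients in this polynomial ring tensored with $I^*$. This vanishes by \eqref{eq:acyc}.

\emph{Step 2: the terms with $N^1$.} The module $M_n$ is generated at $D_0=n\le m$, so $\Hom(M_n,N^1)=0$. In an extension of $M_n$ by $N^1$, the generator has a unique lift with $D_0=n$. The elements of $(\fl\oplus\R J\oplus\fn_+)[u]$ raise $D_0$ by at most $\frac12$. By Step 1, the lift therefore satisfies the same relations under them as the generator. The extension is locally finite under $\fsl_4$, so it splits by the definition of $M_n$.

\emph{Step 3: the term with $N^2$.} It vanishes for $n<m$, since $D_0\geq m$ on $N^2$. For $n=m$, a homomorphism is determined by its restriction to $D_0=m$. There, $M_m$ and $W_m$ restrict to the local and global Weyl modules of $\fsl_4[u]$. Consider the analogue of \eqref{eq:ss} for these $\fsl_4[u]$-modules. Its row $q=1$ vanishes by Step 1, and its term $(p,q)=(3,0)$ vanishes by (K2). The term $(0,2)$ is therefore a quotient of the limit in degree two. This limit is $H^2((\fsl_2\oplus\fsl_2)[u],\fsl_2\oplus\fsl_2)$, which vanishes by \eqref{eq:acyc}. This proves \eqref{eq:van}.
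\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:coh}}]
By the K\"unneth formula, $\fa$ contributes a tensor factor $\Lambda^\bullet\fa^*$, and $\Sigma$ fixes $\fa^*$. We may therefore take $\fa=0$. Using $\Sigma$, it is enough to compute $E^k(m,n)$ for $n\le m$. We take $\kappa$-invariants throughout, which is possible because $\kappa$ commutes with $S_m$.

Let $T_q=\Tor_q(V^n,\W_m)$ over $Y$. Its full dual $T_q^*$ is $\Ext^q_{Y,\fk}(\W_m,V^n)$. Since $\W_m$ is free over $S_m$ with fibre $V^m$, there is a spectral sequence
\begin{equation}\label{eq:ss2}
\Ext^p_{S_m}(\R,T_q^*)\ \Longrightarrow\ E^{p+q}(m,n).
\end{equation}
It is compatible with the action of $\Ext^\bullet_{S_m}(\R,\R)=\Lambda^\bullet\R^m$. On the limit, this algebra acts by cup products, through the algebra map to $E^\bullet(m,m)$ given by the exact functor $\W_m\otimes_{S_m}-$.

The bar complex for $T_q$ has an exhaustive filtration that is bounded below. By Lemmas~\ref{lem:Y} and~\ref{lem:qweyl}, its associated graded complex computes $\Tor_q(M_n,W_m)$. So $\gr T_q$ is a subquotient of that group, and equals it if the two adjacent groups vanish. Lemmas~\ref{lem:levi} and~\ref{lem:class} give three cases.

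\emph{The case $n\le m-2$.} Here $T_q=0$ for $q\le3$, which proves (a).

\emph{The case $n=m$.} Here $T_1=T_2=T_3=0$, and $T_0^*=\R$ is spanned by the projection $\W_m\to V^m$. Hence $E^k(m,m)=\Lambda^k\R^m$ for $k\le3$, compatibly with products.

The classes in $\Theta_m$ are thus represented by the first-order deformations of $V^m$ inside the family $\W_m$. Let $y$ be a coefficient of $t_{44}(u)t_{88}(u)^{-1}$. The functional $\theta\mapsto\langle Z^m|\theta(y)|Z^m\rangle$ vanishes on coboundaries, since $Z^m$ is a left and right eigenvector of $y$. These functionals separate the classes, because the coefficients of \eqref{eq:eig} generate $S_m$. The elements $y$ and $\sigma y$ have the same eigenvalue on $Z^m\in\W_m$. So $\Sigma$ fixes every class, and (b) follows.

\emph{The case $n=m-1$.} Here $T_0=T_1=T_3=0$ and $\gr T_2=\R[u]$, where $p_1$ acts as $\pm u$. So $T_2$ is free of rank one over $\R[p_1]$. It is generated by the cycle $\xi_-+\kappa\xi_-$ placed between the two vacua. Consequently
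\[
T_2=S_m/(p_2-f_2(p_1),\dots,p_m-f_m(p_1))
\]
for some polynomials $f_r$. By \eqref{eq:ss2}, the group $E^2(m,m-1)=\Hom_{S_m}(\R,T_2^*)$ has dimension at most one, and a class in it is determined by its value on the generating cycle. Applying $\Sigma$, we see that $\nu$ is injective on $E^2(m-1,m)$.

For $m=1$ we have $T_2=S_1$, so there is a cocycle $\omega\in C^2(0,1)$ with $\nu(\omega)\neq0$. Then $\nu(\omega L^{m-1})\ne0$ for every $m$. Hence $\nu$ is always an isomorphism, and $f_r(0)=0$.

Now use $p_1$ and the $p_r-f_r(p_1)$ as coordinates centred at the origin. The K\"unneth formula shows that $\Ext^\bullet_{S_m}(\R,T_2^*)$ is an exterior algebra on $m-1$ generators, and that it is generated over $\Ext^\bullet_{S_m}(\R,\R)$ by its part of degree zero. So $E^3(m,m-1)=E^2(m,m-1)\cup\Theta_m$. Applying $\Sigma$ gives (c).
\end{proof}

\subsection{Proofs for the deformation equation}\label{app:O}

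\begin{proof}[\textbf{Proof of Lemma~\ref{lem:ker}}]
The coalgebra $\cH^{\otimes k}$ is connected, as the filtration with $\deg t_{ij}^{(r)}=r$ and $\deg a_r=1$ shows. Let $y$ have minimal degree such that $e(y)\neq0$. Then $e(y)\otimes1=1\otimes e(y)$, which forces $m=n$.

Let $\star$ denote convolution combined with composition of operators, and write $e=c\star L^m$. The equation becomes $1\otimes c=L_1^{-1}\star(c\otimes1)\star L_1$, where $L_1$ acts on the first site. For $m\geq1$, the right side acts trivially on the last site. So $c=c'\otimes1$, and $c'$ satisfies the same equation. By induction, $c$ is a scalar cochain with $cL=Lc$.

After fixing the arguments in $U(\fa)$, it remains to show that a functional $c$ on $Y^{\otimes k}$ with $cL=Lc$ is a multiple of the counit. Otherwise we may assume that $c(1)=0$ and $c\neq0$. Use the filtration with $\gr Y=U(\g[u])$. Take the lowest degree in which $c$ is non-zero, and within it the lowest PBW degree. This leading term is a non-constant polynomial $\bar c$ in the Taylor coefficients $x^{(i)}_r\in\g$ of $k$ currents.

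The leading part of $\Delta-\Delta^{\mathrm{op}}$ is the cobracket $xu^r\mapsto\pm\sum_{a+b=r-1}[x\otimes1,\Omega]\,u^a\otimes u^b$, where $\Omega$ is the Casimir tensor. The matrix elements of $L$ span the functionals on $\g/\R C$. The leading part of $cL-Lc=0$ is therefore
\[
\sum_{i,r}\big\langle\partial\bar c/\partial x_r^{(i)},\,[x,x^{(i)}_{r+1}\}\big\rangle=0\qquad\text{for all }x\in\g .
\]
Let $r$ be the largest index that occurs in $\bar c$. The terms containing $x_{r+1}^{(i)}$ show that $\partial\bar c/\partial x^{(i)}_r$ vanishes on $[\g,\g\}=\g$, for every $i$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:cup}
Let $\psi,\phi$ be monodromies and $\alpha,\beta$ boundary twists. Then $\psi\cup\phi$ is a monodromy, and $(\alpha\psi\beta)\cup\phi=\alpha'(\psi\cup\phi)\beta'$ for some boundary twists $\alpha',\beta'$. The same holds with the two factors of the cup product exchanged.
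\end{lemma}

\begin{proof}
Define the \emph{excess} of a term as its number of legs minus its order in $g$. The vertices of a monodromy have excess at most $2$, and the terms of a boundary twist have excess at most $0$. All excesses are even.

Each term of $\psi\cup\phi$ is a row of vertices composed with a second row. Cut it at every point where both rows have a gap. By \eqref{eq:inter}, it is the concatenation of the resulting connected pieces. Hence $\psi\cup\phi=(1-G)^{-1}$, where $G$ is the sum of all connected pieces. This sum is finite at each order in $g$. A piece with $w$ vertices has at least $w-1$ internal lines, so its excess is at most $2w-2(w-1)=2$. Thus $\psi\cup\phi$ is a monodromy.

In $(\alpha\psi\beta)\cup\phi$, cut at the common gaps from the end of $\alpha$ to the start of $\beta$, both included. The first piece contains $\alpha$ and the last contains $\beta$. By the same count, they have excess at most $0$. A term without any such gap is connected and has excess at most $-2$. We obtain $\alpha'(\psi\cup\phi)\beta''+\gamma$, with boundary twists $\alpha',\beta''$ and with $\gamma$ of excess at most $-2$. Now put $\beta'=\beta''+(1-G)\alpha'^{-1}\gamma$.
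\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:obs}}]
Let $\psi=f^{-1}$ and $\psi'=f'^{-1}$ be monodromies of degree $k$, with $\psi'\equiv\alpha\psi\beta$ modulo $g^j$. Then
\[
\psi'-\alpha\psi\beta\equiv g^j\phi_0K\phi_0\pmod{g^{j+1}},
\]
where $K$ is the coefficient of $g^j$ in $\beta^{-1}f\alpha^{-1}-f'$. It has at most $j+2$ legs, and its terms with $j+2$ legs have $m,n\geq1$. Denote its image in $\cL_j^k$ by $[\psi':\psi]$.

\emph{Independence of $\alpha$ and $\beta$.} Boundary twists form a group, and $K$ is additive when two such relations are composed. It is therefore enough to show that the image of $K$ vanishes when $\psi'=\psi$. Let $i\geq1$ be the lowest order at which $(\alpha,\beta)\neq(1,1)$. If $i\geq j$, then $K=-(1-L)\alpha_j-\beta_j(1-L)$, whose image is zero.

If $i<j$, then $(1-L)\alpha_i+\beta_i(1-L)=0$. Write $\alpha_i=e+\gamma(1-L)$, where $e$ has exactly $i$ legs and $\gamma\in B_{i-2}$. Comparing terms by their number of legs gives $\beta_i=-e-(1-L)\gamma$ and $eL=Le$. By Lemma~\ref{lem:ker}, and after changing $\gamma$, we may replace $e$ by a scalar cochain $c$ pulled back from $U(\fa)^{\otimes k}$. Such a cochain is central for concatenation. Hence, exactly,
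\[
(1+g^ic)(1+g^i\gamma f)\,\psi=\psi\,(1+g^if\gamma)(1+g^ic).
\]
The factors on both sides of $\psi$ are boundary twists. We can use this identity to remove $\alpha_i$ and $\beta_i$ without changing $\alpha\psi\beta$. Induction on $i$ proves the independence.

\emph{The cocycle condition.} The symbol $[\psi':\psi]$ is additive, and it commutes with the $\mu_i^*$. By Lemma~\ref{lem:cup} and \eqref{eq:inter}, we have $[\psi'\cup\phi:\psi\cup\phi]=[\psi':\psi]\cup\phi_0$, and similarly on the other side. Let $o=[\phi\cup\phi:\mu^*\phi]$. Compare $\phi\cup\phi\cup\phi$ with $\mu_1^*\mu^*\phi=\mu_2^*\mu^*\phi$, once through $\mu^*\phi\cup\phi$ and once through $\phi\cup\mu^*\phi$. This gives
\[
o\cup\phi_0+\mu_1^*o=\phi_0\cup o+\mu_2^*o,
\]
which is $do=0$.

\emph{Extension.} Changing $F_j,\alpha_j,\beta_j$ by $f,a,b$ changes $K$ by $df-(1-L)a-b(1-L)$. So $K$ can be made zero if $o_j=0$. The cochain $K$ is normalised, as one sees by inserting $1$ in \eqref{eq:K}. The normalised cochains form a functorial direct summand of a cosimplicial complex, so $f,a,b$ can be chosen normalised. If $\phi$ is symmetric, then so is $o$, because it depends only on $\phi$. We may then average $f$ over $\Pi$ and $\Sigma$.
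\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:boost}}]
Put $\varepsilon=g^{j-1}$. Since $j\geq3$, both $\varepsilon^2$ and $\varepsilon g^2$ vanish modulo $g^{j+1}$. The left side of \eqref{eq:K} therefore changes by $\varepsilon\,\phi_0(d\theta+gK')\phi_0$. Here $d\theta=0$, and $K'$ is bilinear in $\theta$ and the first-order data. To compute $K'$, we may work over $\R[g,\varepsilon]/(g^2,\varepsilon^2)$, with independent $g$ and $\varepsilon$ and with $F=L+gF_1+\varepsilon\theta$. The series $\rho=(1-L-\varepsilon\theta)^{-1}$ is a representation, and
\[
\phi\cup\phi-\mu^*\phi=g\big(\alpha_1\,\mu^*\rho-\mu^*\rho\;\alpha_1+\varepsilon\,\phi_0K'\phi_0\big).
\]
By associativity, the left side is annihilated by $c\mapsto\phi\cup c-\mu_1^*c+\mu_2^*c-c\cup\phi$. So the bracket on the right is annihilated by the differential $d_\rho$ of the representation $\rho$. We keep the terms that increase the length, in which $\alpha_1$ is replaced by $\omega$. At $\varepsilon=0$, the component in $C^3(0,1)$ shows that $d\omega=0$.

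By \eqref{eq:inter}, $\omega\,\mu^*\rho$ is then a cocycle for the action $\rho$ on its inputs and the action $L\rho$ on its outputs. Since $\rho=1+L\rho+\varepsilon\theta\phi_0$, we get
\[
d_\rho(\omega\,\mu^*\rho)=\varepsilon\,(\theta\phi_0)\cup(\omega\phi_0)=\varepsilon\,(\theta\cup\omega L^{m-1})\,\phi_0 .
\]
In the same way, $d_\rho(\mu^*\rho\;\omega)=\varepsilon\,\phi_0\,(\theta\cup L^{m-1}\omega)$. The length-increasing part of $dK'$ is therefore
\[
-(1-L)(\theta\cup\omega L^{m-1})+(\theta\cup L^{m-1}\omega)(1-L).
\]
After padding on the right, this becomes $eL-Le$ with $e=-\theta\cup\omega L^{m-1}$, as claimed.
\end{proof}

\begin{thebibliography}{99}
\bibitem{MZ} J.~A. Minahan and K.~Zarembo, \emph{The Bethe-ansatz for $\mathcal N=4$ super Yang--Mills}, JHEP \textbf{03} (2003) 013.
\bibitem{B1} N.~Beisert, \emph{The complete one-loop dilatation operator of $\mathcal N=4$ super Yang--Mills theory}, Nucl. Phys. B \textbf{676} (2004) 3.
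\bibitem{BS} N.~Beisert and M.~Staudacher, \emph{The $\mathcal N=4$ SYM integrable super spin chain}, Nucl. Phys. B \textbf{670} (2003) 439.
\bibitem{DNW} L.~Dolan, C.~R. Nappi and E.~Witten, \emph{Yangian symmetry in $D=4$ superconformal Yang--Mills theory}, hep-th/0401243.
\bibitem{BS2} N.~Beisert and M.~Staudacher, \emph{Long-range $\psu(2,2|4)$ Bethe ans\"atze for gauge theory and strings}, Nucl. Phys. B \textbf{727} (2005) 1.
\bibitem{B3} N.~Beisert, \emph{The $\mathfrak{su}(2|2)$ dynamic $S$-matrix}, Adv. Theor. Math. Phys. \textbf{12} (2008) 945.
\bibitem{B2} N.~Beisert, \emph{The $\mathfrak{su}(2|3)$ dynamic spin chain}, Nucl. Phys. B \textbf{682} (2004) 487.
\bibitem{Z1} B.~I. Zwiebel, \emph{$\mathcal N=4$ SYM to two loops: compact expressions for the non-compact symmetry algebra of the $\mathfrak{su}(1,1|2)$ sector}, JHEP \textbf{02} (2006) 055.
\bibitem{Z2} B.~I. Zwiebel, \emph{Iterative structure of the $\mathcal N=4$ SYM spin chain}, JHEP \textbf{07} (2008) 114.
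\bibitem{Z3} B.~I. Zwiebel, \emph{Yangian symmetry at two loops for the $\mathfrak{su}(2|1)$ sector of $\mathcal N=4$ SYM}, J. Phys. A \textbf{40} (2007) 1141.
\bibitem{BGR} N.~Beisert, A.~Garus and M.~Rosso, \emph{Yangian symmetry for the action of planar $\mathcal N=4$ super Yang--Mills and $\mathcal N=6$ super Chern--Simons theories}, arXiv:1803.06310.
\bibitem{Rej} A.~Rej, \emph{Review of AdS/CFT integrability, Chapter I.3: Long-range spin chains}, arXiv:1012.3985.
\bibitem{BBL} T.~Bargheer, N.~Beisert and F.~Loebbert, \emph{Long-range deformations for integrable spin chains}, J. Phys. A \textbf{42} (2009) 285205.
\bibitem{Gombor} T.~Gombor, \emph{Wrapping corrections for long-range spin chains}, Phys. Rev. Lett. \textbf{129} (2022) 270201.
\bibitem{dLR} M.~de Leeuw and A.~L. Retore, \emph{Lifting integrable models and long-range interactions}, SciPost Phys. \textbf{15} (2023) 241.
\bibitem{SdL} K.~Schouten and M.~de Leeuw, \emph{The quantum group structure of long-range integrable deformations}, arXiv:2604.27189.
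\bibitem{FF} B.~Feigin and E.~Frenkel, \emph{Integrals of motion and quantum groups}, hep-th/9310022.
\bibitem{Gow} L.~Gow, \emph{Gauss decomposition of the Yangian $Y(\mathfrak{gl}_{m|n})$}, Commun. Math. Phys. \textbf{276} (2007) 799.
\bibitem{CL} V.~Chari and S.~Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\fsl_{r+1}$}, Adv. Math. \textbf{207} (2006) 928.
\bibitem{BBCKL} M.~Bennett, A.~Berenstein, V.~Chari, A.~Khoroshkin and S.~Loktev, \emph{Macdonald polynomials and BGG reciprocity for current algebras}, Selecta Math. \textbf{20} (2014) 585.
\bibitem{CI} V.~Chari and B.~Ion, \emph{BGG reciprocity for current algebras}, Compos. Math. \textbf{151} (2015) 1265.
\bibitem{FKM} E.~Feigin, A.~Khoroshkin and I.~Makedonskyi, \emph{Peter--Weyl, Howe and Schur--Weyl theorems for current groups}, arXiv:1906.03290.
\bibitem{NT} M.~Nazarov and V.~Tarasov, \emph{On irreducibility of tensor products of Yangian modules}, q-alg/9712004.
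\bibitem{GT} Y.~Tan and N.~Guay, \emph{Local Weyl modules and cyclicity of tensor products for Yangians}, J. Algebra \textbf{432} (2015) 228.
\bibitem{CWZ} S.-J. Cheng, W.~Wang and R.~B. Zhang, \emph{Super duality and Kazhdan--Lusztig polynomials}, Trans. Amer. Math. Soc. \textbf{360} (2008) 5883.
\bibitem{KV} A.~W. Knapp and D.~A. Vogan, \emph{Cohomological Induction and Unitary Representations}, Princeton University Press (1995).
\end{thebibliography}

\end{document}
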